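\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\N{\mathbb N}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cB{\mathcal B}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\e{\mathbf e}
\def\eps{\varepsilon}
\def\fl#1{\lfloor#1\rfloor}
\def\rf#1{\lceil#1\rceil}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Fewer prime factors for numbers of the form $\fl{p^c}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $c>1$, $c\notin\N$, we find infinitely many primes $p$ such that $\fl{p^c}$ has at most
$$
\tfrac12c^3+4c^2+20c+16
$$
prime factors. This divides the leading term in a bound of Banks, Guo and Shparlinski by $32$. We also extend all of their ranges for $c$ near one. The main new tool counts small fractional parts of a monomial of large degree, with asymptotically twice the exponent that known bounds on exponential sums provide.
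\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix $c>1$, $c\notin\N$. It is expected that the Piatetski-Shapiro number $\fl{p^c}$ is prime for infinitely many primes $p$, and Balog~\cite{Balog} proved this for almost all $c$. For a prescribed exponent one looks instead for almost primes. Let $\Omega(m)$ be the number of prime factors of $m$, counted with multiplicity. We call an integer $R$ \emph{admissible} for $c$ if
$$
\bigl|\{\text{prime } p\le x:\Omega(\fl{p^c})\le R\}\bigr|\gg\frac{x}{\log^2x}
$$
for all large $x$.

Banks, Guo and Shparlinski~\cite{BGS} studied this question in two regimes. Near one, their values run from $R=8$ for $c\le1.0521$ to $R=19$ for $c\le1.2273$. For larger exponents they obtained
\begin{equation}\label{eq:BGS}
R\le\begin{cases}16c^3+179c^2&\text{if }\frac{11}5\le c<3,\\ 16c^3+88c^2&\text{if }c\ge3.\end{cases}
\end{equation}
Later work has concentrated on $c$ very close to one. Xue, Li and Zhang~\cite{XLZ} reached $R=7$ for $c<1/0.989$, and R.~Li~\cite{Li} reached $R=5$ for $c<1/0.9985$. We know of no earlier improvement of~\eqref{eq:BGS}.

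\subsection{Main results}
Our first theorem concerns small $c$. Put
$$
\theta(c)=\min\Bigl\{\frac{2-c}6,\frac{3-2c}4\Bigr\}.
$$

\begin{theorem}\label{thm:small}
If $1<c<\frac32$, then every integer $R\ge c/\theta(c)+0.262$ is admissible for $c$. In particular, $R$ is admissible for $1<c\le c_R$, with $c_R$ as in Table~\ref{tab}.
\end{theorem}

\begin{table}[H]
\centering
\begin{tabular}{|c|c||c|c||c|c|}
\hline
$R$&$c_R$&$R$&$c_R$&$R$&$c_R$\\ \hline
7&1.0579&11&1.2644&15&1.3207\\
8&1.1265&12&1.2816&16&1.3308\\
9&1.1857&13&1.2964&17&1.3398\\
10&1.2375&14&1.3093&18&1.3480\\ \hline
\end{tabular}
\caption{Ranges given by Theorem~\ref{thm:small}}\label{tab}
\end{table}

Thus ten prime factors suffice throughout the range of the table in~\cite{BGS}. Our principal result holds for all exponents.

\begin{theorem}\label{thm:all}
For every $c>1$, $c\notin\N$, there is an admissible integer
$$
R\le\tfrac12c^3+4c^2+20c+16.
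$$
\end{theorem}

For example, \eqref{eq:BGS} gives $1036$ at $c=11/5$ and $28224$ at $c=21/2$, while Theorem~\ref{thm:all} gives $84$ and $1245$.

The proof has two ingredients. The first is that equidistribution of $\fl{p^c}$ is needed only for very small moduli. For larger moduli an upper bound suffices, and there the primes can be replaced by a sieve majorant. This reduces the problem to one about $\fl{n^c}$, at a cost of only $O(c)$ prime factors. Irving~\cite{Irving} used a related device for polynomials at prime arguments. The second ingredient is the following count.

\begin{theorem}\label{thm:frac}
Fix $c>1$ with $c\notin\N$, and fix $\tau\ge2$ and
$$
0<\theta<\frac{2}{(\tau+2)(\tau+3)}.
$$
There is $\eta>0$ such that
$$
\bigl|\{N<n\le2N:\{T(n/N)^c\}<\delta\}\bigr|=\delta N+O(\delta N^{1-\eta})
$$
uniformly for $N\ge1$, $N^{9/10}\le T\le N^\tau$ and $N^{-\theta}\le\delta\le1$.
\end{theorem}

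As $\tau\to\infty$, the derivative estimate of Heath-Brown~\cite{HB2} gives this only for $\theta<(1+o(1))\tau^{-2}$ (see Wang~\cite{Wang} for a recent refinement of that estimate). An exponent of size $2\tau^{-2}$ appears in the work of Huxley and Sargos~\cite{HS}, but as an upper bound for points much closer to the curve.

We follow Heath-Brown's passage to a mean value over Taylor coefficients. However, we keep the harmonics together, so as to exploit the sparsity of the set being counted. The mean value estimate that we need, Lemma~\ref{lem:mean}, is a form of the refined decoupling of Guth, Iosevich, Ou and Wang~\cite{GIOW}. We deduce it from the theorem of Bourgain, Demeter and Guth~\cite{BDG}, using the reduction of a narrow cone to a curve that goes back to Pramanik and Seeger~\cite{PS}.

These results remain far from the expected value $R=1$. In particular, we do not lower the order of magnitude $c^3$, and we do not improve on~\cite{XLZ,Li} when $c<1/0.989$.

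\subsection{Notation}
The letters $p$ and $q$ denote primes, $\mathbf 1_\P$ is the indicator of the primes, and $\Lambda$ is the von Mangoldt function. We write $m\sim M$ for $M<m\le2M$, and put $\e(t)=\exp(2\pi it)$ and $\T=\R/\Z$. The fractional part of $t$ is $\{t\}$, and its distance to $\Z$ is $\|t\|$. The number $\eps>0$ is arbitrarily small, and $\eta>0$ is a sufficiently small constant. Implied constants may depend on all fixed parameters.

\section{Proof of Theorem~\ref{thm:small}}

\subsection{Preliminaries}
We say that a function $\nu\ge0$ on the integers $n\sim x$ has \emph{level} $\theta$ if, for some $\eta>0$,
$$
\sum_{d\le x^\theta}\Bigl|\sum_{\substack{n\sim x\\ d\mid\fl{n^c}}}\nu(n)-\frac1d\sum_{n\sim x}\nu(n)\Bigr|\ll x^{1-\eta}.
$$
Note that $d\mid\fl{n^c}$ if and only if $\{n^c/d\}<1/d$.

We use the linear sieve~\cite[Chapter~12]{FI} in the following form. Take a nonnegative sequence of total mass $X$ whose multiples of $d$ have mass $X/d+r_d$. Put $V(z)=\prod_{p<z}(1-1/p)$ and $u=\log D/\log z\asymp1$. Then the mass of the integers with no prime factor below $z$ lies between
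$$
XV(z)(f(u)-o(1))-\sum_d|r_d|\quad\text{and}\quad XV(z)(F(u)+o(1))+\sum_d|r_d|,
$$
where $d\le D$ runs over squarefree products of primes below $z$. Here $F$ is decreasing, $F(u)=2e^\gamma/u$ for $0<u\le3$, and $f(4)=\frac12e^\gamma\log3>0.978$.

For $v\ge4$ define
$$
J(v)=\frac1{f(4)}\int_{1/v}^1(1-t)F(v(1-t))\,\frac{dt}t.
$$
Since $F(u)\le1.19+3.57/u$, we have
$$
f(4)J(v)\le1.19\Bigl(\log v-1+\frac1v\Bigr)+\frac{3.57\log v}v.
$$
The right side increases for $v\ge4$ and is below $4.75$ at $v=128$. Together with a direct evaluation at $v=4$, this gives
\begin{equation}\label{eq:J}
J(4)=\frac{\log4}{\log3}<1.2619,\qquad J(v)<5\quad(4\le v\le128).
\end{equation}

The next lemma, which uses the weights of Richert~\cite{Richert}, serves for both regimes.

\begin{lemma}\label{lem:sieve}
Fix $0<\sigma\le\vartheta$ and $U\ge1$. Suppose that
\begin{itemize}
\item[(i)] $\mathbf 1_\P$ has level $\sigma$;
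\item[(ii)] some $\nu\ge\mathbf 1_\P$ has a level $\vartheta'>\vartheta$ and satisfies $\sum_{n\sim x}\nu(n)\le(U+o(1))x/\log x$;
\item[(iii)] $\sum_{x^{\sigma/4}\le q<x^\vartheta}\bigl|\{n\sim x:q^2\mid\fl{n^c}\}\bigr|\ll x^{1-\eta}$ for some $\eta>0$.
\end{itemize}
Then every integer $R>c/\vartheta+UJ(4\vartheta/\sigma)-1$ is admissible for $c$.
\end{lemma}

\begin{proof}
Put $z=x^{\sigma/4}$, $y=x^\vartheta$, $v=4\vartheta/\sigma$, $X=x/\log x$ and $t_q=\log q/\log y$. Let
$$
G(m)=\sum_{q\mid m,\ z\le q<y}(1-t_q),
$$
and let $\mathcal P$ be the set of $p\sim x$ for which $\fl{p^c}$ has no prime factor below $z$. By (i),
$$
|\mathcal P|\ge(f(4)-o(1))XV(z).
$$

For each $q\in[z,y)$, apply the upper bound sieve with $D=x^{\vartheta'}/q$ to the numbers $\fl{n^c}$ divisible by $q$, weighted by $\nu(n)$. The moduli $qd$ that arise are distinct, so (ii) controls the remainders. Hence
\begin{align*}
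\sum_{p\in\mathcal P}G(\fl{p^c})&\le(U+o(1))XV(z)\sum_{z\le q<y}\frac{1-t_q}{q}F(v(1-t_q))\\
&=\bigl(Uf(4)J(v)+o(1)\bigr)XV(z).
\end{align*}
Choose $G_0$ with $UJ(v)<G_0<R+1-c/\vartheta$. By the last two estimates, $G(\fl{p^c})<G_0$ for $\gg x/\log^2x$ primes $p\in\mathcal P$. By (iii), we may discard those for which $q^2\mid\fl{p^c}$ for some $q<y$. For the others, $m=\fl{p^c}$ satisfies
$$
\Omega(m)\le G(m)+\frac{\log m}{\log y}<G_0+\frac c\vartheta+o(1)<R+1.\qedhere
$$
\end{proof}

We also need two classical estimates. By the Erd\H os--Tur\'an inequality~\cite[Chapter~1]{Mont}, for real numbers $t_1,\dots,t_M$, any $H\ge1$ and $0<\delta\le1$,
\begin{equation}\label{eq:ET}
\bigl|\{j:\{t_j\}<\delta\}\bigr|-\delta M\ll\frac MH+\sum_{1\le h\le H}\Bigl(\frac1H+\min\Bigl\{\delta,\frac1h\Bigr\}\Bigr)\Bigl|\sum_j\e(ht_j)\Bigr|.
\end{equation}
By the first and second derivative tests~\cite[Chapter~2]{GK}, for any interval $I\subseteq(B,2B]$ and any $T>0$,
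\begin{equation}\label{eq:vdC}
\sum_{b\in I}\e\bigl(T(b/B)^c\bigr)\ll T^{1/2}+\min\{B,B/T\}.
\end{equation}

\subsection{Multilinear sums}
Let $A,B,D,H\ge\frac12$ with $AB\asymp x$ and $D,H\ll x$. We consider
$$
S=\sum_{d\sim D}\sum_{h\sim H}\sum_{a\sim A}\sum_{b\sim B}\alpha_{d,h,a}\,\beta_b\,\e(hd^{-1}a^cb^c),
$$
with coefficients of size $O(x^\eps)$. Put $Z=DHA$ and $T=HD^{-1}(AB)^c$, and assume that $T\ge1$.

\begin{lemma}\label{lem:multi}
For $1\le Q\ll Z$ we have
\begin{align}
\Bigl(\frac{|S|}{ZB}\Bigr)^2&\ll x^\eps\Bigl(\frac QZ+\frac QT+\frac{(T/Q)^{1/2}}B\Bigr),\label{eq:m1}\\
\Bigl(\frac{|S|}{ZB}\Bigr)^4&\ll x^\eps\Bigl(\frac T{ZB^2}+\frac1Z+\frac1{B^2}+\frac1T\Bigr).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
The phase is $Tv(b/B)^c$, where $v=(h/H)(D/d)(a/A)^c\asymp1$ takes $O(Z)$ values, counted with multiplicity. By~\cite[Lemma~1]{FoIw}, the inequality $|u/u'-(a'/a)^c|\le\Delta$ has $O(MA\log x+\Delta M^2A^2)$ solutions with $u,u'\asymp M$ and $a,a'\sim A$. Take $M=DH$, $u=hd'$ and $u'=h'd$, as in~\cite{ZLLZ}. The divisor bound then gives
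\begin{equation}\label{eq:pairs}
\bigl|\{(v,v'):|v-v'|\le\Delta\}\bigr|\ll x^\eps(Z+\Delta Z^2).
\end{equation}

For~\eqref{eq:m1} we follow Heath-Brown~\cite{HB1} and split the range of $v$ into $O(Q)$ intervals of length $1/Q$. By Cauchy's inequality, \eqref{eq:vdC} and~\eqref{eq:pairs},
\begin{align*}
|S|^2&\ll x^\eps BQ\sum_{|v-v'|\le1/Q}\Bigl|\sum_{b\sim B}\e\bigl(T(v-v')(b/B)^c\bigr)\Bigr|\\
&\ll x^\eps BQ\Bigl(B\Bigl(Z+\frac{Z^2}T\Bigr)+\frac{Z^2}Q\Bigl(\frac TQ\Bigr)^{1/2}\Bigr).
\end{align*}

For~\eqref{eq:m2} we follow Robert and Sargos~\cite{RS}. Cauchy's inequality gives
$$
|S|^2\ll x^\eps Z\sum_v\sum_{b,b'}\beta_b\overline{\beta_{b'}}\,\e(Tv\xi),\qquad \xi=(b/B)^c-(b'/B)^c.
$$
By the double large sieve~\cite[Lemma~2.4]{BI}, the square of this triple sum is $O(x^\eps TN_1N_2)$. Here $N_1$ counts pairs with $|v-v'|\ll1/T$, and $N_2$ counts pairs with $|\xi-\xi'|\ll1/T$. We bound $N_1$ by~\eqref{eq:pairs}, and \cite[Theorem~2]{RS} states that $N_2\ll x^\eps(B^2+B^4/T)$. This proves~\eqref{eq:m2}.
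\end{proof}

\subsection{Concluding the proof}
We first show that $\mathbf 1_\P$ has every level $\theta<\theta(c)$. Fix $\theta'\in(\theta,\theta(c))$ and then a small $\eta>0$. By~\eqref{eq:ET} and partial summation, it is enough to prove that
$$
\sum_{d\sim D}\sum_{h\sim H}\Bigl|\sum_{x<n\le x'}\Lambda(n)\e(hd^{-1}n^c)\Bigr|\ll Dx^{1-\eta}
$$
for $D\le x^\theta$, $H\ll Dx^\eta$ and $x'\le2x$. We apply Vaughan's identity with both parameters equal to $x^{5\eta}$.

In the Type~I sums the nonsmooth variable is at most $x^{10\eta}$. By~\eqref{eq:vdC} they contribute
$$
\ll DHx^\eps(x^{10\eta}T^{1/2}+x/T)\ll Dx^{1-\eta},
$$
since $\theta+c/2<1$ and $\theta<c$.

After Perron's formula has separated the variables, the Type~II sums have the form $S$ with $x^{5\eta}\ll A\ll x^{1/2}$. As $ZB\asymp DHx$, it suffices to show that $H|S|/(ZB)\ll x^{\eps-3\eta/2}$.

Suppose that $A\le x^{2\theta'}$. Then $Z\ll T$, and we use~\eqref{eq:m1} with $Q=DH^{-1}Ax^{-3\eta}\ge1$. We have
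$$
\frac{H^2Q}T\ll\frac{H^2Q}Z=x^{-3\eta},\qquad \frac{H^4T}{QB^2}\ll D^4Ax^{c-2+9\eta}\ll x^{6\theta'+c-2+9\eta}.
$$
This suffices, because $6\theta'<2-c$.

If $A>x^{2\theta'}$, we use~\eqref{eq:m2}. After multiplication by $H^4$, its four terms are at most $x^{O(\eta)}$ times
$$
x^{2\theta+c-3/2},\qquad x^{2\theta-2\theta'},\qquad x^{4\theta-1},\qquad x^{4\theta-c},
$$
respectively. All four exponents are negative, so the claimed level follows.

Next let $q<x^{\theta(c)}$. From~\eqref{eq:ET} with $H=x^{1/5}$ and~\eqref{eq:vdC} we get
$$
\bigl|\{n\sim x:q^2\mid\fl{n^c}\}\bigr|\ll xq^{-2}+x^{4/5}+x^{1/10+c/2}.
$$
Since $\theta(c)<\frac16$ and $\theta(c)+c/2<\frac56$, condition (iii) of Lemma~\ref{lem:sieve} holds. We apply that lemma with $\nu=\mathbf 1_\P$, $U=1$ and $\sigma=\vartheta$ just below $\theta(c)$. Theorem~\ref{thm:small} now follows from~\eqref{eq:J}.\qed

\section{Proof of Theorem~\ref{thm:all}}

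\subsection{Preliminaries}
For the primes themselves a crude level is enough.

\begin{lemma}\label{lem:base}
The function $\mathbf 1_\P$ has level $\sigma=1/(16(c+2)^2)$.
\end{lemma}

\begin{proof}
Heath-Brown~\cite[Theorem~1]{HB2} proved the following. If $k\ge3$ and $|g^{(k)}|\asymp\lambda$ on an interval $I$ of length at most $B$, then
$$
\sum_{b\in I}\e(g(b))\ll B^{1+\eps}\bigl(\lambda+B^{-1}+B^{-2}\lambda^{-2/k}\bigr)^{1/(k(k-1))}.
$$
We deduce that, for fixed $\tau\ge2$ and $I\subseteq(B,2B]$,
\begin{equation}\label{eq:HB}
\sum_{b\in I}\e\bigl(T(b/B)^c\bigr)\ll B^{1-1/((\tau+1)(\tau+2))+\eps}\qquad(B^{1/2}\le T\le B^\tau).
\end{equation}
Indeed, for $T\le B$ this follows from~\eqref{eq:vdC}. Otherwise take $k=\rf{\log T/\log B}+1<\tau+2$, so that $B^{-2}\ll\lambda\ll B^{-1}$. The saving is then $B^{1/(k(k-1))}$ for $k\ge4$, and $B^{1/9}$ for $k=3$.

Fix $\sigma'$ with $\sigma<\sigma'<1/(8(c+1)(2c+3))$. By~\eqref{eq:ET} with $H=x^{\sigma'}$ and partial summation, it suffices to show that
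$$
\sum_{x<n\le x'}\Lambda(n)\e(\xi n^c)\ll x^{1-\sigma'}\qquad(x^{-\sigma'}\le\xi\le x^{\sigma'},\ x'\le2x).
$$
Vaughan's identity reduces this to sums over $n=ab$ with $a\sim A$ and $b\sim B$. These are either of Type~I with $A\ll x^{1/3}$, or of Type~II with $x^{1/3}\ll A\ll x^{1/2}$.

In the Type~I case we apply~\eqref{eq:HB} with $\tau=2c+1$. In the Type~II case, Cauchy's inequality bounds the square of the sum by
$$
x^\eps B\sum_{a,a'\sim A}\Bigl|\sum_{b\in I(a,a')}\e\bigl(\xi(a^c-a'^c)b^c\bigr)\Bigr|,
$$
where each $I(a,a')\subseteq(B,2B]$ is an interval. For $a\ne a'$ we have $B^{1/2}\le\xi|a^c-a'^c|B^c\le B^{2c+1}$, so~\eqref{eq:HB} applies again. The Type~II sum is therefore
$$
\ll x^{1+\eps}\bigl(A^{-1/2}+B^{-1/(2(2c+2)(2c+3))}\bigr)\ll x^{1-\sigma'}.\qedhere
$$
\end{proof}

We shall use the decoupling theorem of Bourgain, Demeter and Guth~\cite{BDG} in its standard global form; see also~\cite{GLYZ}. From now on $k\ge2$ and $s=k(k+1)$.

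\begin{lemma}\label{lem:BDG}
Let $g_0,\dots,g_{K-1}$ be Schwartz functions on $\R^k$. Suppose that each $\widehat g_i$ is supported within distance $O(K^{-k})$ of the arc $\{(t,\dots,t^k):i/K\le t\le(i+1)/K\}$. Then
$$
\Bigl\|\sum_ig_i\Bigr\|_s\ll K^\eps\Bigl(\sum_i\|g_i\|_s^2\Bigr)^{1/2}.
$$
\end{lemma}

\subsection{A weighted mean value}
Let $K\ge2$ be an integer, let $h_0\ge1$ be real, and put
$$
H=h_0K^{-k},\qquad w(t)=(1+H\|t\|)^{-2}.
$$
Then $\int_\T w\ll(1+H)^{-1}$, and
\begin{equation}\label{eq:slow}
w(t+y)\le(1+H|y|)^2\,w(t)\qquad(t,y\in\R).
\end{equation}
By a \emph{block at $h_0$} we mean a trigonometric polynomial
$$
\phi(t)=\sum_{|h-h_0|\le H}a_h\e(ht)\qquad\text{with}\qquad|\phi|\le w,\quad|\phi'|\le h_0w.
$$
For $\alpha\in\T^{k+1}$ write $P_\alpha(r)=\alpha_0+\alpha_1r+\dots+\alpha_kr^k$, and define
$$
S(\alpha)=\sum_{0\le r<L}\phi(P_\alpha(r)),\qquad W(\alpha)=\sum_{0\le r<L}w(P_\alpha(r)).
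$$

\begin{lemma}\label{lem:mean}
There is $C=C(k,\eps)$ such that, for every block $\phi$ and every $L=K^j$ with $j\ge0$,
$$
I_j:=\int_{\T^{k+1}}|S(\alpha)|^s\,W(\alpha)^{1-s/2}\,d\alpha\le C^jL^{1+\eps}\int_\T w.
$$
\end{lemma}

\begin{proof}
We have $I_0\le\int_\T w^{1+s/2}\le\int_\T w$. So it suffices to prove that $I_j\ll K^{1+\eps}I_{j-1}$ for $j\ge1$.

Split $[0,L)$ into $K$ consecutive intervals of equal length, and write $S=\sum_iS_i$ and $W=\sum_iW_i$ accordingly. Translating $r$ by an integer induces an automorphism of $\T^{k+1}$. Hence $\int|S_i|^sW_i^{1-s/2}\,d\alpha=I_{j-1}$ for each $i$.

For $u\in\R^k$ put
$$
\beta(u)=\Bigl(0,\frac{u_1}{h_0L},\dots,\frac{u_k}{h_0L^k}\Bigr).
$$
Fix a Schwartz function $\psi$ on $\R^k$ such that $|\psi|\ge1$ on the unit ball and $\widehat\psi$ is supported in the unit ball.

For fixed $\alpha$, the frequencies of $u\mapsto S_i(\alpha+\beta(u))$ are the points $(h/h_0)(t,\dots,t^k)$ with $t=r/L\in[i/K,(i+1)/K]$ and $|h/h_0-1|\le K^{-k}$. Thus Lemma~\ref{lem:BDG} applies to
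$$
g_i(u)=S_i(\alpha+\beta(u))\,\psi(u/K^k).
$$
Using that lemma and then H\"older's inequality, we obtain
\begin{align*}
\int_{|u|\le K^k}|S(\alpha+\beta(u))|^s\,du&\ll K^\eps\Bigl(\sum_i\|g_i\|_s^2\Bigr)^{s/2}\\
&\le K^\eps\,W(\alpha)^{s/2-1}\sum_i\|g_i\|_s^s\,W_i(\alpha)^{1-s/2}.
\end{align*}

For $0\le r<L$ we have $H|P_{\beta(u)}(r)|\le k|u|/K^k$. By~\eqref{eq:slow}, replacing $\alpha$ by $\alpha+\beta(u)$ therefore changes $W$ and each $W_i$ by a factor of at most $(1+k|u|/K^k)^2$ in either direction. Put $\Psi(u)=|\psi(u)|^s(1+k|u|)^{s-2}$, which is integrable. Then
\begin{multline*}
\int_{|u|\le K^k}\bigl(|S|^sW^{1-s/2}\bigr)(\alpha+\beta(u))\,du\\
\ll K^\eps\sum_i\int_{\R^k}\bigl(|S_i|^sW_i^{1-s/2}\bigr)(\alpha+\beta(u))\,\Psi(u/K^k)\,du.
\end{multline*}
Integration over $\alpha\in\T^{k+1}$ gives $K^{k^2}I_j\ll K^{1+\eps}K^{k^2}I_{j-1}$, as required.
\end{proof}

When $H<1$ we have $W\asymp L$, and Lemma~\ref{lem:mean} reduces to Vinogradov's mean value theorem. For larger $H$ the typical size of $W$ is only $L/H$. This is the source of the factor $2$ in Theorem~\ref{thm:frac}.

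\subsection{Small fractional parts}
We now prove Theorem~\ref{thm:frac}, and may assume that $N$ is large. Write $T=N^\rho$ and $g(u)=T(u/N)^c$, and put
$$
k=\max\{2,\rf\rho\},\qquad\lambda=TN^{-k-1}\le N^{-1},\qquad K=\rf{N^\kappa}.
$$
Here $\kappa>0$ is a small constant depending only on $\tau$ and $\theta$. Since $c\notin\N$, on $[N,2N]$ we have $|g^{(k+1)}|\asymp\lambda$ and $|g^{(k)}|\asymp\lambda N$. Note also that $\theta<1/10$. Define
$$
\cM=\sup_{N^{-\theta}\le\delta\le1}\delta^{-1}\bigl|\{n\sim N:\|g(n)\|\le\delta\}\bigr|,
$$
so that $\cM\gg N$.

\begin{lemma}\label{lem:block}
If $\phi$ is a block at $h_0$ with $1\le h_0\le2K^2N^\theta$, then
$$
\sum_{n\sim N}\phi(g(n))\ll K^{-k-2}\frac{\cM}{1+H}.
$$
\end{lemma}

\begin{proof}
Since $H\le2N^\theta$, a dyadic dissection according to $\|g(n)\|$ gives
\begin{equation}\label{eq:wsum}
\sum_{n\sim N}w(g(n))\ll\frac\cM{1+H}.
\end{equation}
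Put $\Delta=K^{-k-2}/h_0$. Let $L=K^j$ be the largest power of $K$ with $\lambda L^{k+1}\le\Delta$. Then $0\le j\le1/\kappa$, and
\begin{equation}\label{eq:L}
L\le\lambda^{-1/(k+1)}\le N^{7/10},\qquad\Delta<K^{k+1}\lambda L^{k+1}.
\end{equation}
For $N<n\le2N-L$ define
$$
\Sigma_n=\sum_{0\le r<L}\phi(g(n+r)),\qquad \Theta_n=\sum_{0\le r<L}w(g(n+r)),
$$
and let $\cB_n\subset\T^{k+1}$ be the box
$$
\|\alpha_i-g^{(i)}(n)/i!\|\le\Delta L^{-i}\qquad(0\le i\le k).
$$
Its volume is $V=(2\Delta)^{k+1}L^{-s/2}$.

We first bound the maximal number $Y$ of boxes containing a given point. The function $g^{(k)}$ is monotone, with derivative $\asymp\lambda$ and total variation $O(1)$. By~\eqref{eq:L}, the condition with $i=k$ therefore confines $n$ to $O(1)$ intervals of length $O(K^{k+1}L)$. On each of these, $g^{(k-1)}$ is monotone with derivative $\asymp\lambda N$. The condition with $i=k-1$ now gives
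$$
Y\ll K^{2k+2}(1+L\lambda N)(1+L^2/N).
$$
We claim that
\begin{equation}\label{eq:Y}
Y\ll K^{2k+2}N^{1-\mu},\qquad\text{where }\mu=\frac{(k+1)(k+2)}{(\tau+2)(\tau+3)}.
\end{equation}

If $\rho<3/2$, then $k=2$ and $\mu\le3/5$, while $L\lambda N\le1$ and $L^2/N\le N^{2/5}$. So~\eqref{eq:Y} holds in this case.

If $\rho\ge3/2$, put $y=k-\rho\in[0,1)$. Then $L^2\le N$ and $L\lambda N\le N^{1-k(1+y)/(k+1)}$. Moreover,
$$
(\tau+2)(\tau+3)\ge(k+2-y)(k+3-y)\ge\max\Bigl\{(k+1)(k+2),\frac{(k+2)(k+3)}{1+y}\Bigr\}.
$$
Since $k(k+3)\ge(k+1)^2$, it follows that $\mu\le\min\{1,k(1+y)/(k+1)\}$. This proves~\eqref{eq:Y}.

Now let $\alpha\in\cB_n$. Taylor's theorem gives $\|g(n+r)-P_\alpha(r)\|\ll\Delta$ for $0\le r<L$. By~\eqref{eq:slow} and the bound $|\phi'|\le h_0w$, we get
$$
W(\alpha)\asymp\Theta_n,\qquad\Sigma_n=S(\alpha)+O(K^{-k-2}\Theta_n).
$$
Consequently,
$$
\Sigma_n\ll K^{-k-2}\Theta_n+\Theta_n^{1/2-1/s}\Bigl(\frac1V\int_{\cB_n}|S|^sW^{1-s/2}\,d\alpha\Bigr)^{1/s}.
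$$

Put $E=L\cM/(1+H)$. By~\eqref{eq:wsum} we have $\sum_n\Theta_n\ll E$. Since $j$ is bounded and $N\ll\cM$, we also have
$$
I_j\ll\frac{KL}{1+H}\ll\frac{KE}N\qquad\text{and}\qquad N\ll\frac{Eh_0}L,
$$
the first by Lemma~\ref{lem:mean}. H\"older's inequality therefore yields
\begin{align*}
\sum_n|\Sigma_n|&\ll K^{-k-2}E+E^{1/2-1/s}N^{1/2}\Bigl(\frac{YI_j}V\Bigr)^{1/s}\\
&\ll E\Bigl(K^{-k-2}+\Bigl(\frac{KYh_0^{s/2}}{N\Delta^{k+1}}\Bigr)^{1/s}\Bigr).
\end{align*}
As $s/2+k+1=(k+1)(k+2)/2$, the bound~\eqref{eq:Y} shows that
$$
\frac{KYh_0^{s/2}}{N\Delta^{k+1}}\ll K^{O(k^2)}N^{\theta(k+1)(k+2)/2-\mu}.
$$
The last exponent is negative by the hypothesis on $\theta$. Hence $\sum_n|\Sigma_n|\ll K^{-k-2}E$ if $\kappa$ is small enough. Finally,
$$
\sum_{n\sim N}\phi(g(n))=\frac1L\sum_n\Sigma_n+O(L),
$$
and the error term is acceptable because $L\le N^{7/10}$ and $H\ll N^{1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
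Let $N^{-\theta}\le\delta\le1$. Let $\Phi$ be a smooth real function on $\T$, supported in $\|t\|\le2\delta$, with $\Phi^{(i)}\ll_i(K/\delta)^i$ for all $i\ge0$. We show that
\begin{equation}\label{eq:Phi}
\sum_{n\sim N}\Phi(g(n))=N\int_\T\Phi+O(\delta\cM/K).
\end{equation}
By repeated integration by parts, the Fourier coefficients with $|h|>K^2/\delta$ make a negligible contribution. By conjugation, it remains to treat $1\le h\le K^2/\delta$.

Choose a smooth function $\chi$, supported in $[-\frac14,\frac14]$, with $\sum_{i\in\Z}\chi(y-i/4)=1$. For $i\ge0$ put
$$
h_i=\exp\Bigl(\frac{i}{4K^k}\Bigr),\qquad\cK_i(t)=\sum_{h\ge1}\chi\bigl(K^k\log(h/h_i)\bigr)\e(ht).
$$
Only the $O(K^k\log N)$ indices with $h_i\le2K^2/\delta$ are needed.

Fix such an index, and define $H$ and $w$ with $h_i$ in place of $h_0$. The frequencies of $\cK_i$ satisfy $|h-h_i|\le H$, and Poisson summation gives
$$
\cK_i\ll(1+H)w,\qquad\cK_i'\ll h_i(1+H)w.
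$$
Since $H\delta\le2$, it follows from~\eqref{eq:slow} that the convolution $\Phi*\cK_i$ is $O(\delta(1+H))$ times a block at $h_i$. By Lemma~\ref{lem:block}, it contributes $O(\delta\cM K^{-k-2})$ to the left side of~\eqref{eq:Phi}. Summing over $i$ proves~\eqref{eq:Phi}.

Apply~\eqref{eq:Phi} to a majorant of the set $\|t\|\le\delta$, and take the supremum over $\delta$. This gives $\cM\ll N+\cM/K$, whence $\cM\ll N$. Now apply~\eqref{eq:Phi} to a majorant and a minorant of $[0,\delta)$ with integrals $\delta+O(\delta/K)$. The theorem follows with $\eta=\kappa$.
\end{proof}

\subsection{Concluding the proof}
Put
$$
\theta_0=\frac2{(c+3)(c+4)},\qquad\vartheta_0=\frac{c\,\theta_0}{c+1}<\frac c{20},
$$
and fix $\vartheta<\vartheta'<\vartheta_0$ with $\vartheta$ close to $\vartheta_0$. We check the hypotheses of Lemma~\ref{lem:sieve}. Condition (i) holds with the $\sigma$ of Lemma~\ref{lem:base}.

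For (ii), let $\omega_\ell$ be the upper bound weights of the linear sieve of level $x^{1/(c+1)}$, sifting by the primes up to the square root of this level. Then $|\omega_\ell|\le1$, and the function $\nu(n)=\sum_{\ell\mid n}\omega_\ell$ satisfies $\nu\ge\mathbf 1_\P$ for $n\sim x$. Moreover,
$$
\sum_\ell\frac{\omega_\ell}\ell\le\frac{2(c+1)+o(1)}{\log x}.
$$
Let $\ell\le x^{1/(c+1)}$ and $d\le x^{\vartheta'}$, and put $N=x/\ell$ and $T=x^c/d$. Since $N\ge x^{c/(c+1)}$, we have
$$
N^{9/10}\le T\le N^{c+1},\qquad d\le N^{\theta},
$$
where $\theta=(c+1)\vartheta'/c<\theta_0$. Theorem~\ref{thm:frac} with $\tau=c+1$ and $\delta=1/d$ therefore gives
$$
\bigl|\{n\sim x:\ell\mid n,\ d\mid\fl{n^c}\}\bigr|=\frac x{\ell d}\bigl(1+O(x^{-\eta/2})\bigr).
$$
Summing over $\ell$ and $d$, we see that $\nu$ has level $\vartheta'$. Thus (ii) holds with $U=2(c+1)$.

For (iii), let $q<x^\vartheta$. Apply Theorem~\ref{thm:frac} with $N=x$, $T=x^c/q^2\ge x^{9/10}$ and $\delta=\max\{q^{-2},x^{-\theta}\}$. This gives
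$$
\bigl|\{n\sim x:q^2\mid\fl{n^c}\}\bigr|\ll xq^{-2}+x^{1-\theta}.
$$
Since $\theta>\vartheta$, condition (iii) follows.

Finally,
$$
\frac{4\vartheta_0}\sigma=\frac{128\,c(c+2)^2}{(c+1)(c+3)(c+4)}\in(28,128),
$$
so $J(4\vartheta/\sigma)<5$ by~\eqref{eq:J}, uniformly as $\vartheta\to\vartheta_0$. Lemma~\ref{lem:sieve} shows that the integer part of
$$
\frac c{\vartheta_0}+10(c+1)=\tfrac12(c+1)(c+3)(c+4)+10(c+1)=\tfrac12c^3+4c^2+\tfrac{39}2c+16
$$
is admissible for $c$. This proves Theorem~\ref{thm:all}.\qed

\end{document}
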